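# Passive-scalar scaling of temperature structure functions of all orders in stirred thermal convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Boussinesq convection stirred by a rough, white-in-time velocity field, it is proved that $\langle\Delta T_r^p\rangle=\langle\Delta\Theta_r^p\rangle\,\varphi_p(r)^p$. Here $\Delta T_r$ and $\Delta\Theta_r$ are the absolute increments of the temperature and of a passive scalar, and $\varphi_p(r)$ is bounded above and below uniformly in the separation $r$, the order $p\ge1$ and the diffusivity. Moreover, $\varphi_p\to1$ as $p\to\infty$. The buoyancy may be arbitrarily strong. The temperature therefore has the passive exponents at every order, and any unbounded logarithmic correction comes from the stirring. The result holds in two dimensions at finite or infinite Prandtl number, and in three dimensions at infinite Prandtl number for a range of stirring that includes Richardson scaling.

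---

Simulations and shell models indicate that temperature in turbulent convection has the anomalous exponents $\zeta_p$ of a passive scalar, although it drives the flow that carries it [1–3]. From measurements in helium, Bershadskii, Sreenivasan and Niemela [4] proposed the sharper relation

$$\langle\Delta T_r^p\rangle\sim r^{\zeta_p}\varphi(r)^p,\qquad \varphi(r)=1-a(\ln r/r_h)^2, \tag{1}$$

and left its derivation open. In this note we prove the equality of exponents for stochastic Boussinesq equations and bound the correction factor at all scales and orders.

We work in the $2\pi$-periodic box of dimension $d=2$ or $3$, with normalized volume and fields of zero mean. The $L^2$ and $H^s$ norms are $\|\cdot\|$ and $\|\cdot\|_s$, and $\langle\cdot\rangle$ is the average over volume and ensemble. The velocity is the sum of a buoyancy-driven part $u$ and a turbulent background $\dot W$ of Kraichnan's type [5]. Thus $W$ is a Wiener process with covariance $\min(t,t')\sum_{k\ne0}Q_ke^{ik\cdot(x-x')}$. The matrices $Q_k=Q_{-k}$ are real and symmetric, $Q_0=0$, and

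$$Q_k\asymp|k|^{-d}D(|k|)\Big(I-\frac{k\otimes k}{|k|^2}\Big),\qquad c\Big(\frac NM\Big)^{\xi}\le\frac{D(M)}{D(N)}\le C\Big(\frac NM\Big)^{\xi'} \tag{2}$$

for $M\ge N\ge1$, where $0<\xi'\le\xi<2$. The sign $\asymp$ means bounds in both directions up to constants. The function $D$ is the eddy diffusivity, and Richardson scaling is $D(N)=N^{-4/3}$. Anisotropy and logarithmic factors are allowed.

Heat is supplied and removed by relaxation, at a rate $\lambda>0$, to a trigonometric polynomial $T_e$ with $\|T_e\|=1$, for instance $\sqrt2\cos z$. With $0<\kappa\le1$,

$$dT+(u\,dt+\circ\,dW)\cdot\nabla T=[\kappa\Delta T-\lambda(T-T_e)]\,dt. \tag{3}$$

We treat two momentum equations, each with an arbitrary buoyancy parameter $R>0$. At infinite Prandtl number,

$$-\Delta u+\nabla\Pi=RT\hat z,\qquad\nabla\cdot u=0, \tag{4}$$

and we assume $\xi<3/2$ if $d=3$. At finite Prandtl number we take $d=2$, and the vorticity $\omega$ of $u$ obeys the full nonlinear equation with stochastic transport [6],

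$$d\omega+(u\,dt+\circ\,dW)\cdot\nabla\omega=[\nu\Delta\omega+R\,\partial_xT]\,dt,\qquad \nu>0. \tag{5}$$

Solutions are adapted processes with paths in $C_tL^2\cap L_t^2H^1$; their existence is shown below. By incompressibility they satisfy, path by path,

$$\tfrac{d}{dt}\|T\|^2+2\kappa\|\nabla T\|^2\le2\lambda\|T\|(1-\|T\|),\qquad \tfrac{d}{dt}\|\omega\|^2+\nu\|\nabla\omega\|^2\le R^2\|T\|^2/\nu. \tag{6}$$

The set $\|T\|\le1$, $\|\omega\|\le R/\nu$ is therefore invariant and attracting, and we take the initial data in it. Constants $c,C$ may depend on $d,Q,\lambda,T_e,R,\nu$. They never depend on $\kappa$, $p$, the time, the initial data, or the filter $\mu$ below.

Let $\Theta$ be the stationary passive scalar, that is, the stationary solution of (3) with $u=0$. For a real, nonzero $\mu\in L^2$ of zero mean, put $\mu\star T(x)=\int\mu(y)T(x+y)\,dy$. Set $\gamma=1-\xi/2$ for (5). For (4), set $\gamma=1$ if $d=2$ and $\gamma=\min\{1,(3-2\xi)/(2-\xi)\}$ if $d=3$.

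**Theorem 1.** *For every solution, every $\mu$, every real $p\ge1$ and every $t\ge C\ln2p$,*

$$\langle|\mu\star T_t|^p\rangle=\langle|\mu\star\Theta|^p\rangle\,\varphi^p,\qquad|\ln\varphi|\le Cp^{-\gamma/2}\ln2p. \tag{7}$$

*Up to factors independent of $\mu$ and $\kappa$, these moments do not depend on $\lambda$ or $T_e$. They are also comparable, in the same sense, with those of a dye that obeys (3) with the same $u$, $W$ and $\kappa$ but has its own source and relaxation rate.*

The statement covers long-time averages and every statistically steady state. Take for $\mu$ a mollified difference of two delta functions. By Young's inequality and Fatou's lemma the moments converge as the mollification is removed, so for every separation $r\neq0$

$$\langle\Delta T_r^p\rangle=\langle\Delta\Theta_r^p\rangle\,\varphi_p(r)^p,\qquad|\ln\varphi_p(r)|\le Cp^{-\gamma/2}\ln2p. \tag{8}$$

Earlier support for the equality of exponents came from simulations, experiments [4,7], and arguments based on statistically preserved structures [1,2]. Those arguments require the correlation between the source and the particle paths to be negligible [3]. Renormalization-group arguments exist for a different active scalar [8], and the passive exponents themselves have been calculated perturbatively [9]. The closest rigorous work gives sharp mean-square regularity and spectra for the passive scalar [10,11]. It also gives regularization, integrability, dissipation and uniqueness for active scalars with Kraichnan noise [12,13]. We know of no earlier proof that active and passive structure functions are comparable at all orders.

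Equation (8) has three consequences for (1).

- The upper and lower scaling exponents of $T$ and $\Theta$ coincide, however $r$ and $\kappa$ tend to zero. The same holds for the normalized functions $\langle\Delta T_r^p\rangle/\langle\Delta T_r^2\rangle^{p/2}$ measured in [4].
- Buoyancy produces no unbounded correction, not even a power of $\ln r$. In these equations the parabola in (1) can only be a fit over a limited range.
- A correction common to all orders must be trivial. Indeed, if $\langle\Delta T_r^p\rangle=c_p\varphi(r)^p\langle\Delta\Theta_r^p\rangle$ for arbitrarily large $p$, then $\varphi(r)/\varphi(r')=\varphi_p(r)/\varphi_p(r')\to1$.

At second order the result is explicit.

**Theorem 2.** *For $t\ge C$ and $0<r\le1$, after averaging over the direction of the separation,*

$$\langle\Delta T_r^2\rangle\asymp\frac{r^2}{\kappa+D(1/r)}. \tag{9}$$

For example, $D(N)=N^{-4/3}(\ln eN)^b$ gives $r^{2/3}[\ln(e/r)]^{-b}$ in the inertial range. Logarithmically modified Corrsin–Obukhov scaling thus occurs, and it is inherited from the stirring. The passive version of (9) is classical for power laws [5], with rigorous forms in [10,11]; our addition is its validity for the active field.

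To prove these statements we begin with the linear problem. Let $P_{s,t}$ be the propagator of (3) with $u=0$ and $\lambda=0$, and write $P_t=P_{0,t}$. For $\kappa>0$ this is a coercive linear stochastic equation. By the variational theory [14] it has a unique solution, which obeys the energy identity and is the mean-square limit of its Galerkin approximations. Hence $P_{s,t}$ is a random contraction of $L^2$, determined by the increments of $W$ on $(s,t)$, and

$$\Theta_t=\lambda\int_0^\infty e^{-\lambda h}P_{t-h,t}T_e\,dh,\qquad\|\Theta_t\|\le1. \tag{10}$$

For nonzero wave vectors put

$$J_{kl}=k\cdot Q_{k-l}k=J_{lk},\qquad\Gamma_k=\kappa|k|^2+\tfrac12\sum_lJ_{kl}\le C|k|^2.$$

The mean of $P_t$ is the Fourier multiplier $e^{-\Gamma_kt}$. Let $\pi_t(k,l)$ be the mean square of the $l$th Fourier coefficient of $P_te^{ik\cdot x}$. Itô's formula gives the known master equation [5,11]

$$\partial_t\pi_t(k,l)=\sum_{l'}J_{ll'}[\pi_t(k,l')-\pi_t(k,l)]-2\kappa|l|^2\pi_t(k,l). \tag{11}$$

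The Galerkin system on $0<|l|\le n$ gives the same equation with $\pi$ set to zero outside that ball. Its matrix is symmetric, so $\pi_t(k,l)=\pi_t(l,k)$.

A translation by $y$ preserves the law of $P_t$ and multiplies its $(l,k)$ entry by $e^{i(l-k)\cdot y}$. Distinct entries in one row or one column are therefore uncorrelated. For deterministic $f$ and $f'$ this gives

$$\mathbb E\,\widehat{P_tf}(l)\overline{\widehat{P_tf'}(l)}=\sum_k\hat f_k\overline{\hat f'_k}\,\pi_t(k,l),\qquad\mathbb E\|P_t^*f\|^2=\sum_k|\hat f_k|^2v_t(k), \tag{12}$$

where $v_t(k)=\sum_l\pi_t(k,l)$ is nonincreasing in $t$.

Write $G(k,l)=\int_0^\infty\pi_t(k,l)\,dt$. Let $\vartheta(N)=1/(N^2D(N))$ be the turnover time. By (2), $\vartheta(M)\le C(N/M)^{2-\xi}\vartheta(N)$ for $M\ge N$. The first lemma is a form of anomalous regularization [10,11]. We prove it by a rearrangement argument in the manner of Talenti [15].

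**Lemma 1.** *For all $k\neq0$, $N\ge1$ and $t>0$, with $2\alpha=(2-\xi)^2/(d+2-\xi)$,*

$$\sum_{|l|\ge N}G(k,l)\le C\vartheta(N),\qquad v_t(k)\le Ct^{-1}|k|^{-2\alpha}. \tag{13}$$

*Proof.* By Fatou's lemma it suffices to prove the first bound for the Galerkin system. Then $g_l=G(k,l)\ge0$ has finite support, and on that support

$$\sum_{l'}J_{ll'}(g_l-g_{l'})\le\delta_{kl}.$$

Order the nonzero lattice points so that the values $g_1^*\ge g_2^*\ge\cdots$ of $g$ decrease. Let $\Lambda_j$ be the set of the first $j$ points. Sum the inequality over the points of $\Lambda_j$ at which $g>0$. The internal terms cancel and the others are nonnegative, so

$$\sum_{l\in\Lambda_j}(g_l-g_{2j}^*)\sum_{l'\notin\Lambda_{2j}}J_{ll'}\le1.$$

For every $l$, at least $3j$ lattice vectors $q$ of length at most $Cj^{1/d}$ make an angle between $\pi/4$ and $3\pi/4$ with $l$. At least $j$ of them have $l+q\notin\Lambda_{2j}$. By (2), each has $J_{l,l+q}\ge c|l|^2j^{-1}D(j^{1/d})$. Hence

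$$\sum_{l\in\Lambda_j}|l|^2(g_l-g_{2j}^*)\le C/D(j^{1/d}). \tag{14}$$

Since $\sum_{\Lambda_j}|l|^2\ge cj^{1+2/d}$, we get $g_j^*-g_{2j}^*\le Cj^{-1}\vartheta(j^{1/d})$. Summing over $j,2j,4j,\dots$ gives

$$g_j^*\le Cj^{-1}\vartheta(j^{1/d}),\qquad\sum_{i>j}g_i^*\le C\vartheta(j^{1/d}).$$

Take $j=\lceil N^d\rceil$. By (14), the points of $\Lambda_j$ with $|l|\ge N$ contribute at most $C\vartheta(N)+jg_{2j}^*$. This proves the first bound.

By symmetry, $G(k,l)=G(l,k)\le C|k|^{\xi-2}$. Thus

$$t\,v_t(k)\le\sum_lG(k,l)\le C\big(N^d|k|^{\xi-2}+N^{\xi-2}\big).$$

The choice $N^{d+2-\xi}=|k|^{2-\xi}$ gives the second bound. ∎

We also need a lower bound on the variance $V_k$ of $\hat\Theta_k$. Put $\mathcal E_k=\mathbb E|\hat\Theta_k|^2\ge V_k$. The Itô form of the equation and the Itô isometry give

$$\mathbb E\hat\Theta_k=\frac{\lambda\hat T_e(k)}{\lambda+\Gamma_k},\qquad V_k=\frac{\sum_lJ_{kl}\mathcal E_l}{2(\lambda+\Gamma_k)}.$$

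If $k$ and $l$ are not parallel, then $|k\wedge l|\ge1$, so $J_{kl}\ge c|k-l|^{-d-4}$. Fix $l_0$ with $\hat T_e(l_0)\ne0$, and fix $l_1$ not parallel to $l_0$. Then $\mathcal E_{l_0}\ge c$, and consequently $\mathcal E_{l_1}\ge c$. No $k\ne0$ is parallel to both. Therefore

$$V_k\ge c|k|^{-2m},\qquad m=(d+6)/2. \tag{15}$$

Now fix $\mu$ and $p\ge1$, and define

$$S=\langle|\mu\star\Theta|^p\rangle,\qquad\mu_h=P_{-h,0}^*\mu,\qquad A(h)=\mathbb E\|\mu_h\|^p.$$

The function $A$ is nonincreasing. By the homogeneity of $W$, any field $\Xi$ independent of the noise on $(-h,0)$ satisfies

$$\langle|\mu\star P_{-h,0}\Xi|^p\rangle=\langle|\mu_h\star\Xi|^p\rangle. \tag{16}$$

The next lemma is the central step. It bounds the influence of any past state by the stationary moment $S$ itself, however small $S$ may be. Its iteration is modelled on proofs of observability for the heat equation [16].

**Lemma 2.** *One has $S>0$, and for $0<h\le1$,*

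$$A(h)\le(2p/h)^{Cp}\,S. \tag{17}$$

*Proof.* Put $\rho(f)=\|f\|_{-m}/\|f\|\le1$, with $\rho(0)=0$. Let $\Xi$ be the difference between $\Theta_{-h}$ and an independent copy of it. Continue both copies with the same noise up to time $0$. Each then has the law of $\Theta$, and their difference is $e^{-\lambda h}P_{-h,0}\Xi$. Minkowski's inequality and (16) give

$$e^{-\lambda hp}\langle|\mu_h\star\Xi|^p\rangle\le2^pS.$$

For fixed $f\ne0$, the variable $X=|f\star\Xi|/(2\|f\|)$ is at most $1$. By (15), $\langle X^2\rangle\ge c\rho(f)^2$. Hence

$$\langle X^p\rangle\ge\langle X^{2p}\rangle\ge\langle X^2\rangle^p\ge c^p\rho(f)^{2p}.$$

Conditioning on $\mu_h$, we obtain

$$\mathbb E\big[\|\mu_h\|^p\rho(\mu_h)^{2p}\big]\le C^pS,\qquad0\le h\le1. \tag{18}$$

The case $h=0$ shows that $S>0$.

Next, $\mu_{h+\delta}=P_{-h-\delta,-h}^*\mu_h$, and this operator is a contraction independent of $\mu_h$. By (12), (13) and the interpolation inequality $\|f\|_{-\alpha}\le\|f\|\rho(f)^{\alpha/m}$,

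$$\mathbb E\big[\|\mu_{h+\delta}\|^p\,\big|\,\mu_h\big]\le\|\mu_h\|^{p-1}\,\mathbb E\big[\|\mu_{h+\delta}\|\,\big|\,\mu_h\big]\le C\delta^{-1/2}\|\mu_h\|^p\rho(\mu_h)^{\alpha/m}.$$

Put $\beta=\alpha/(2mp)$ and $y=\ln(A/S)$. Hölder's inequality and (18) give

$$y(h+\delta)\le(1-\beta)y(h)+\tfrac12\ln(C/\delta).$$

Apply this between consecutive times $h(1-\beta)^j$, $j\ge0$. Since $y\le\ln(\|\mu\|^p/S)<\infty$, the remainder of the iteration has nonpositive upper limit. Thus

$$y(h)\le\frac12\sum_{j\ge0}(1-\beta)^j\ln\frac{C}{\beta h(1-\beta)^j}\le\frac1{2\beta}\Big(1+\ln\frac C{\beta h}\Big)\le Cp\ln\frac{2p}h.\qquad∎$$

Let $M_h(f)$ be the $p$th moment of $\mu\star\theta$, where $\theta$ is the passive solution run for a time $h$ from a state $f$ with $\|f\|\le1$. If it is started at time $-h$, it differs from $\Theta_0$ by $e^{-\lambda h}P_{-h,0}(f-\Theta_{-h})$. Equations (16) and (17) then give

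$$\big|(M_h(f)/S)^{1/p}-1\big|\le2e^{-\lambda h}\big(2p/\min\{h,1\}\big)^C.$$

Choose $t_p=C\ln2p\ge1$ so that the right side is at most $1/(2p)$ at $h=t_p$. Uniformly in $f$,

$$\Big|\ln\frac{M_{t_p}(f)}S\Big|\le1,\qquad\ln\frac{M_h(f)}S\le b(h):=Cp\ln\frac{2p}{\min\{h,1\}}. \tag{19}$$

Lemma 2 also removes the dependence on the source. By (10) and (16), $S^{1/p}$ is at most the supremum over $h$ of $\langle|\mu_h\star T_e|^p\rangle^{1/p}$. For $h\ge1$ this is at most $A(1)^{1/p}$. For $h<1$ we have $\mathbb E[\hat\mu_1(k)\,|\,\mu_h]=e^{-\Gamma_k(1-h)}\hat\mu_h(k)$, so Jensen's inequality gives $\mathbb E|\hat\mu_h(k)|^p\le e^{p\Gamma_k}A(1)$. Only finitely many $k$ occur in $T_e$. Therefore

$$(2p)^{-Cp}A(1)\le S\le C^pA(1), \tag{20}$$

and $A(1)$ involves neither $\lambda$ nor $T_e$.

We now restore the buoyancy by Girsanov's transformation, which was used in [17] to prove uniqueness for fluid equations with transport noise. Write $W=\sum_j\sigma_jB^j$, with real Fourier modes $\sigma_j$ and independent Brownian motions $B^j$. Expand $u=\sum_ju^j\sigma_j$. By (2),

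$$|u|_*^2:=\sum_j(u^j)^2\le C\|u\|_{(d+\xi)/2}^2.$$

For (4), this gives $|u|_*^2\le C\|T\|_\sigma^2$ with $\sigma=\max\{0,(d+\xi-4)/2\}<1$. For (5), it gives $|u|_*^2\le C\|\omega\|^{2-\xi}\|\nabla\omega\|^\xi$. In both cases (6) bounds $\int_0^t|u|_*^2\,ds$ by a deterministic number, which may depend on $\kappa$ and $t$.

Novikov's condition therefore holds. There is an equivalent measure $\mathbb P_0$ under which $B_0^j=B^j+\int u^j\,ds$ are independent Brownian motions. The physical measure has density

$$Z_t=\exp\Big(\sum_j\int_0^tu^j\,dB_0^j-\frac12\int_0^t|u|_*^2\,ds\Big)$$

with respect to $\mathbb P_0$. Under $\mathbb P_0$ the advection by $u$ disappears from (3) and (5), so $T$ is a passive scalar. Conversely, solving these linear equations and weighting by $Z$ constructs a solution of the nonlinear system. Let $\mathcal F_s$ denote the filtration.

**Lemma 3.** *There is a constant $K$, independent of $\kappa$, such that for $s\ge0$ and $0<\tau\le1$,*

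$$\mathbb E_0\Big[\int_s^{s+\tau}|u|_*^2\,dt\;\Big|\;\mathcal F_s\Big]\le K\tau^\gamma. \tag{21}$$

*Proof.* For (5), inequality (6) gives $\|\omega\|\le C$ and $\int_s^{s+1}\|\nabla\omega\|^2dt\le C$. Hölder's inequality in time gives (21). For (4) with $\sigma=0$, the claim follows from $\|T\|\le1$.

It remains to treat $d=3$ and $2\sigma=\xi-1>0$. Here $2\sigma<2-\xi$, because $\xi<3/2$. Split the spectrum at $N=\tau^{-1/(2-\xi)}$ and sum (13) over dyadic shells. By (12), every $f$ with $\|f\|\le1$ satisfies

$$\mathbb E\int_0^\tau\|P_tf\|_\sigma^2\,dt\le N^{2\sigma}\tau+CN^{2\sigma+\xi-2}\le C\tau^\gamma.$$

Under $\mathbb P_0$,

$$T_t=e^{-\lambda(t-s)}P_{s,t}T_s+\lambda\int_s^te^{-\lambda(t-s')}P_{s',t}T_e\,ds',$$

and these propagators are independent of $\mathcal F_s$. Minkowski's inequality gives (21). ∎

We use Khasminskii's lemma [18] in the following form. Suppose that $H\ge0$ is progressively measurable and that $\mathbb E_0[\int_s^{s_1}H\,dt\,|\,\mathcal F_s]\le1/2$ for all $s\in[s_0,s_1]$. Then $\mathbb E_0[\exp\int_{s_0}^{s_1}H\,dt\,|\,\mathcal F_{s_0}]\le2$.

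Let $Y=Z_{s+\tau}/Z_s$, where now $\tau>0$ is arbitrary. Let $0<\epsilon\le1/2$ and $|\eta|\le1/\epsilon$. The Cauchy–Schwarz inequality and the supermartingale property of stochastic exponentials give

$$\mathbb E_0[Y^\eta\,|\,\mathcal F_s]^2\le\mathbb E_0\Big[\exp\Big(3\epsilon^{-2}\int_s^{s+\tau}|u|_*^2\,dt\Big)\,\Big|\,\mathcal F_s\Big].$$

Cut the interval into pieces of length at most $\min\{1,(\epsilon^2/6K)^{1/\gamma}\}$ and apply Khasminskii's lemma to each. This yields

$$\ln\mathbb E_0[Y^\eta\,|\,\mathcal F_s]\le C(1+\tau\epsilon^{-2/\gamma}). \tag{22}$$

*Proof of Theorem 1.* Fix $t\ge t_p$. For $0\le h\le t_p$ define

$$\Phi(h)=\mathbb E_0\Big[Z_{t-h}\int|\mu\star T_t|^p\,dx\Big]=\mathbb E_0\big[Z_{t-h}M_h(T_{t-h})\big].$$

This is the moment that would be observed if $u$ were switched off for the final time $h$. The desired moment is $\Phi(0)$. We have $\Phi(h)\to\Phi(0)$ as $h\to0$, because $|\mu\star T_t|\le\|\mu\|$ and $Z$ is continuous in $L^1$. By (19), $|\ln(\Phi(t_p)/S)|\le1$. Since $Z>0$, it follows also that $\Phi$ is positive everywhere.

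We switch $u$ back on in stages. Set

$$h_j=2^{-j}t_p,\qquad\epsilon_j=\tfrac12(2^jp)^{-\gamma/2},\qquad x_j=\ln(\Phi(h_j)/S).$$

For a given $j$, let $\mathbb E'$ be expectation with the weight $Z_{t-h_j}$. Put

$$Y=Z_{t-h_{j+1}}/Z_{t-h_j},\qquad X=M_{h_{j+1}}(T_{t-h_{j+1}}).$$

Then $\Phi(h_j)=\mathbb E'X$ and $\Phi(h_{j+1})=\mathbb E'[YX]$. With $\epsilon=\epsilon_j$, Hölder's inequality gives

$$\mathbb E'[YX]\le(\mathbb E'X)^{1-\epsilon}\big(\mathbb E'[XY^{1/\epsilon}]\big)^\epsilon,\qquad\mathbb E'X\le\big(\mathbb E'[YX]\big)^{1-\epsilon}\big(\mathbb E'[XY^{1-1/\epsilon}]\big)^\epsilon.$$

By (19), $X\le Se^{b(h_{j+1})}$. By (22), both powers of $Y$ have expectation at most $e^{Cpt_p}$. Hence

$$x_{j+1}\le(1-\epsilon_j)x_j+\delta_j,\qquad x_j\le(1-\epsilon_j)x_{j+1}+\delta_j,$$

where

$$\delta_j=\epsilon_j\big[b(h_{j+1})+Cpt_p\big]\le C\,2^{-j\gamma/2}p^{1-\gamma/2}(j+\ln2p).$$

These two inequalities imply $|x_{j+1}|\le(|x_j|+\delta_j)/(1-\epsilon_j)$. The product $\prod_j(1-\epsilon_j)^{-1}$ is bounded uniformly in $p$. Therefore

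$$|\ln(\Phi(0)/S)|\le C\Big(1+\sum_j\delta_j\Big)\le Cp^{1-\gamma/2}\ln2p.$$

Dividing by $p$ gives (7). Independence of the source follows from (20).

This argument used only (21) and the fact that the scalar is passive under $\mathbb P_0$. Both hold for the dye. Its moments, like those of $T$, are therefore comparable with $A(1)$. ∎

Finally, we turn to the second order and the spectrum. Taking $\mu=\cos k\cdot x$ in (7) gives $\mathbb E|\hat T_k|^2\asymp\mathcal E_k$ for every $k\neq0$.

*Proof of Theorem 2.* The angular mean of $|e^{ik\cdot r}-1|^2$ is comparable with $\min\{1,r^2|k|^2\}$. It thus suffices to estimate

$$\Sigma(r)=\sum_k\min\{1,r^2|k|^2\}\,\mathcal E_k.$$

Square (10), average first over the earlier noise, and use (12). The result is

$$\mathcal E_k=\sum_l\frac{2\lambda^2|\hat T_e(l)|^2}{\lambda+\Gamma_l}\int_0^\infty e^{-2\lambda t}\pi_t(l,k)\,dt. \tag{23}$$

Lemma 1 now gives $\sum_{|k|\ge N}\mathcal E_k\le C\vartheta(N)$. Summing over dyadic shells with (2), we find $\Sigma(r)\le Cr^2/D(1/r)$. The energy balance (6) gives $\Sigma(r)\le Cr^2/\kappa$. Together these prove the upper bound.

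For the lower bound put $w_k=e^{-r^2|k|^2}$. Then $w_{k+q}+w_{k-q}\ge2w_kw_q$. Since $Q_q$ is even in $q$, (2) gives

$$\sum_lJ_{kl}(w_k-w_l)\le|k|^2w_k\sum_q\|Q_q\|(1-w_q)\le CD(1/r)|k|^2w_k.$$

Using (11) and $r^2|k|^2w_k\le\min\{1,r^2|k|^2\}$, we obtain

$$-\frac d{dt}\sum_kw_k\pi_t(l_0,k)\le C\,\frac{\kappa+D(1/r)}{r^2}\sum_k\min\{1,r^2|k|^2\}\,\pi_t(l_0,k).$$

The sum on the left starts at $w_{l_0}\ge e^{-|l_0|^2}$. By (13), it is below $\frac12e^{-|l_0|^2}$ at some time $t_0\le C$. Integrating up to $t_0$ and using (23) gives $c\le C[\kappa+D(1/r)]\,r^{-2}\,\Sigma(r)$. ∎

Let $N\ge1$ lie in the inertial range $D(N)\ge\kappa$. By the tail bound above, modes outside the band $N/L\le|k|\le LN$ contribute at most $C(L^{-\xi'}+L^{\xi-2})\vartheta(N)$ to $\Sigma(1/N)$. For a large fixed $L$ it follows that

$$\sum_{N/L\le|k|\le LN}\mathbb E|\hat T_k|^2\asymp\frac1{N^2D(N)}. \tag{24}$$

In the example following (9), the band-averaged spectrum is $k^{-5/3}(\ln ek)^{-b}$. It carries the same logarithmic factor as the second-order structure function, with $r$ replaced by $1/k$. A correspondence of this kind was assumed in [4]. For this stirring the Bolgiano form $k^{-7/5}$ is excluded as an asymptotic law, for every $R$.

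In conclusion, the structure functions of temperature in the stochastic Boussinesq equations (3)–(5) equal those of a passive scalar up to the bounded factor (8). This holds at every order $p\ge1$, at every scale, and uniformly as the diffusivity vanishes. The proof relies on an imposed rough stirring that dominates the small scales, and its constants depend on $R$ and $\nu$. It does not calculate the passive exponents for $p\ne2$, and it does not cover the deterministic equations in a cell with walls, where (1) was measured.

---

[1] A. Celani, T. Matsumoto, A. Mazzino and M. Vergassola, Phys. Rev. Lett. **88**, 054503 (2002).

[2] E. S. C. Ching, Y. Cohen, T. Gilbert and I. Procaccia, Phys. Rev. E **67**, 016304 (2003).

[3] A. Celani, M. Cencini, A. Mazzino and M. Vergassola, New J. Phys. **6**, 72 (2004).

[4] A. Bershadskii, K. R. Sreenivasan and J. J. Niemela, arXiv:nlin/0501019.

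[5] R. H. Kraichnan, Phys. Fluids **11**, 945 (1968).

[6] D. D. Holm, Proc. R. Soc. A **471**, 20140963 (2015).

[7] X. He, X.-D. Shang and P. Tong, J. Fluid Mech. **753**, 104 (2014).

[8] N. V. Antonov and M. M. Kostenko, arXiv:1911.07660.

[9] K. Gawędzki and A. Kupiainen, Phys. Rev. Lett. **75**, 3834 (1995); M. Chertkov and G. Falkovich, *ibid.* **76**, 2706 (1996).

[10] L. Galeati, F. Grotto and M. Maurelli, arXiv:2407.16668; T. D. Drivas, L. Galeati and U. Pappalettera, arXiv:2509.10211.

[11] K. Rowan, arXiv:2512.02853.

[12] L. Galeati, E. Luongo and U. Pappalettera, arXiv:2609.25897; D. Luo and B. Tang, arXiv:2611.12003.

[13] S. Jiao and D. Luo, arXiv:2504.19153.

[14] B. L. Rozovsky and S. V. Lototsky, *Stochastic Evolution Systems*, 2nd ed. (Springer, 2018).

[15] G. Talenti, Ann. Scuola Norm. Sup. Pisa (4) **3**, 697 (1976).

[16] G. Lebeau and L. Robbiano, Comm. Partial Differential Equations **20**, 335 (1995); L. Miller, Discrete Contin. Dyn. Syst. B **14**, 1465 (2010).

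[17] D. Barbato, H. Bessaih and B. Ferrario, Stochastic Process. Appl. **124**, 199 (2014); L. Galeati and D. Luo, arXiv:2305.08761.

[18] R. Z. Khasminskii, Theory Probab. Appl. **4**, 309 (1959).
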